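# Sharp thresholds for small-time local controllability of the bilinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 1D Dirichlet Schrödinger equation with a scalar bilinear control, near the ground state, when the linearized system misses finitely many directions. For one lost direction, Bournissou proved that a cubic term can overcome a quadratic drift of order 3 with controls small in $H^2$. We treat drifts of every order $n\ge2$ and find the exact threshold: when the cubic coefficients are nonzero, small-time local controllability with controls small in $H^s$ holds if and only if $s<2n-\frac72$. We also determine the optimal Hölder exponent of the control cost, and prove controllability when all the drifts vanish. In Bournissou's setting, this gives a necessary and sufficient condition.

## 1. Introduction

### 1.1 Setting

Consider
$$i\partial_t\psi=-\partial_x^2\psi-u(t)\mu(x)\psi,\qquad \psi(t,0)=\psi(t,1)=0,\qquad \psi(0)=\varphi_1, \tag{1}$$
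with $x\in(0,1)$ and a real control $u\in L^2(0,T)$. Let $A=-\partial_x^2$ with Dirichlet conditions, and set
$$\lambda_j=(j\pi)^2,\qquad \varphi_j=\sqrt2\sin(j\pi x),\qquad \omega_j=\lambda_j-\lambda_1 .$$
For $\sigma\in\mathbb R$, the space $X^\sigma=H^\sigma_{(0)}$ has norm $\|f\|_{X^\sigma}^2=\sum_j j^{2\sigma}|\langle f,\varphi_j\rangle|^2$.

Given a control space $Z$, we say that (1) is **$Z$-STLC** if there is a $\sigma$ with the following property. For all $T,\eta>0$, every unit vector of $L^2$ that is close enough to $e^{-i\lambda_1T}\varphi_1$ in $X^\sigma$ equals $\psi(T)$ for some control with $\|u\|_{Z(0,T)}<\eta$.

Throughout, $p\ge0$ is an integer, $r=2p+3$, and we assume

**(H)** $\mu\in H^r((0,1);\mathbb R)$, $\ \mu^{(2l+1)}(0)=\mu^{(2l+1)}(1)=0$ for $0\le l<p$, and $|\mu^{(2p+1)}(0)|\neq|\mu^{(2p+1)}(1)|$.

Put $m_{kj}=\langle\mu\varphi_k,\varphi_j\rangle$ and $m_j=m_{1j}$. Integration by parts gives the standard asymptotics, for fixed $k$ and $j\to\infty$,
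$$m_{kj}=\frac{4(-1)^p(p+1)k}{\pi^{2p+2}j^{r}}\Big((-1)^{j+k}\mu^{(2p+1)}(1)-\mu^{(2p+1)}(0)+o(1)\Big). \tag{2}$$
Hence the set of **lost directions** $\mathcal K=\{K:m_K=0\}$ is finite, and $|m_j|\asymp j^{-r}$ for $j\notin\mathcal K$. For $K\in\mathcal K$ and $1\le l\le p+1$, define, as in [B3],
$$A^l_K=\sum_j\Big(\omega_j-\frac{\omega_K}2\Big)\big(\omega_j(\omega_j-\omega_K)\big)^{l-1}m_jm_{Kj},\qquad C_K=-4\langle\mu'^2\mu''\varphi_1,\varphi_K\rangle .$$
By (2), the series converges exactly when $l\le p+1$. The **order** $n_K$ is the least $l\le p+1$ with $A^l_K\ne0$. We set $n_K=\infty$ if there is no such $l$. If $1\in\mathcal K$, then $A^1_1=\sum\omega_jm_j^2>0$, so $n_1=1$.

### 1.2 Previous results

- If $\mathcal K=\emptyset$, STLC follows from the linear test (Beauchard–Laurent [BL], Bournissou [B1]). We assume $\mathcal K\ne\emptyset$ from now on.
- If some $n_K=1$, then (1) is not $L^2$-STLC (Beauchard–Morancey [BMo, Theorem 3]). That paper leaves the case $A^1_K=0$ as an open problem.
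- If $2\le n_K<\infty$, then (1) is not $H^{2n_K-3}$-STLC (Bournissou [B2]).
- Suppose that $p=2$, $\mu\in H^{11}$, $\mathcal K=\{K\}$, $n_K=3$ and $C_K\neq0$. Then (1) is $H^2_0$-STLC with targets in $X^{11}$. This is the main theorem of Bournissou [B3].

Two later positive results concern other systems. Gherdaoui [G] recovers one lost direction using two controls. Beauchard, Marbach and Perrin [BMP] treat the Neumann analogue of the case $p=0$ with one lost direction. They show that $L^2$-STLC holds exactly when the first quadratic coefficient vanishes.

### 1.3 New results

Controls are extended by zero, and $\|u\|_\sigma$ denotes the $H^\sigma(\mathbb R)$ norm of the extension. For $s\ge0$, let $\widetilde H^s(0,T)$ be the space of real $u\in L^2(0,T)$ with $\|u\|_s<\infty$. For integer $s$, this is $H^s_0(0,T)$.

**Theorem 1 (controllability and optimal cost).** *Let $s\ge0$ be real, and assume*

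$(\mathrm C_s)$ *every $K\in\mathcal K$ satisfies either $n_K=\infty$, or both $C_K\ne0$ and $s<2n_K-\frac72$.*

*Put $n=\min_{K\in\mathcal K}n_K$ and*
$$\kappa=\frac{2n-\frac72-s}{6n-7}\ \text{ if }n<\infty,\qquad \kappa=\frac12\ \text{ if }n=\infty .$$
*For every $T>0$ there are $C,d_0>0$ such that every $\psi_f$ with*
$$\|\psi_f\|_{L^2}=1,\qquad d:=\|\psi_f-e^{-i\lambda_1T}\varphi_1\|_{X^{r+2s}}\le d_0$$
*is reached at time $T$ by some $u\in\widetilde H^s(0,T)$ with $\|u\|_s\le Cd^\kappa$. For small $T$, the exponent $\kappa$ cannot be increased.*

**Theorem 2 (obstructions).** *Let $K\in\mathcal K$ with $2\le n_K<\infty$. Then (1) is neither $H^{2n_K-7/2}$-STLC nor $W^{2n_K-4,\infty}$-STLC. If moreover $C_K=0$, it is not $H^{2n_K-4}$-STLC.*

**Corollary 3.** *Let $s\ge0$. Suppose that $s\ge2p-2$, or that $C_K\neq0$ whenever $3\le n_K<\infty$. Then (1) is $H^s$-STLC if and only if $(\mathrm C_s)$ holds.*

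*Proof.* Sufficiency is Theorem 1. Suppose that $(\mathrm C_s)$ fails at $K$, so that $n_K\le p+1$. If $n_K=1$, apply [BMo]. Otherwise, either $s\ge2n_K-\frac72$, or $C_K=0$ and then $s\ge2n_K-4$ by hypothesis. Theorem 2 applies in both cases. ∎

These statements improve the known results as follows.

1. **The exact threshold.** Under the hypotheses of [B3], even with only $\mu\in H^7$, the system is $H^s$-STLC if and only if $s<\frac52$. By Sobolev embedding and Theorem 2, it is $W^{2,q}$-STLC if and only if $q<\infty$. The optimal cost exponent in $H^2$ is $\frac1{22}$; the control variations of [B3] have exponent $\frac1{41}$.
2. **A necessary and sufficient condition.** For $p=2$ and any number of lost directions, $H^2_0$-STLC holds if and only if every $K\in\mathcal K$ satisfies
$$A^1_K=A^2_K=0\qquad\text{and}\qquad\big(A^3_K=0\ \text{ or }\ C_K\ne0\big).$$
3. **All orders.** The cubic term overcomes drifts of every order $n\ge2$. This includes $n=2$, which was set aside in [B3]. In that case the system is $L^2$-STLC but not $L^\infty$-STLC.
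4. **The question of [BMo].** For $\mu\in H^3$ with $\mu'(0)\pm\mu'(1)\neq0$, the system is $L^2$-STLC if and only if $A^1_K=0$ for all $K\in\mathcal K$.

We do not settle the case $C_K=0$, $3\le n_K<\infty$, $s<2n_K-4$. The next result shows that all values of the coefficients occur.

**Proposition 4.** *For every $p\ge0$ and $K\ge2$, there is a $\mu$ satisfying (H), with $\mathcal K=\{K\}$ and with arbitrarily prescribed real values of $A^1_K,\dots,A^{p+1}_K,C_K$.*

**Origin of the methods.** The gauge transform comes from [C, BMo], and the integrations by parts in the quadratic term from [BMo, B2]. The use of interpolation inequalities to prove obstructions follows [BMa]. The scheme of concentrated controls, linear correction and Brouwer's theorem is that of [B3]. The rotation of lost directions was used in [CC, BMo]. The change of sign of the quadratic term at high frequencies was found for the Neumann problem in [BMP].

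The main new tools are a tame estimate deduced from time-translation invariance (Lemma 5), and a cubic expansion precise enough to give both sides of the threshold (Lemma 7).

## 2. The end-point map

Write $\hat u(\omega)=\int u(t)e^{i\omega t}dt$, and let $u_k$ be the $k$-th iterated primitive of $u$ vanishing at $0$. For an operator $O$, put $O_t=e^{iAt}Oe^{-iAt}$. Define
$$\Phi(u)=e^{iAT}\psi(T).$$
This vector does not change when $u$ is extended by zero to a longer interval. We may therefore assume $T\le1$. In Sections 2–4, the constants in $\lesssim$ and $O(\cdot)$ are independent of $T$.

For each integer $k\ge1$,
$$\|u\|_{-k}\asymp\|u_k\|_{L^2(0,T)}+\sum_{l=1}^k|u_l(T)|. \tag{3}$$
This follows by duality from
$$\int ug=\sum_{l=1}^k(-1)^{l-1}u_l(T)g^{(l-1)}(T)+(-1)^k\int_0^Tu_kg^{(k)} .$$
Indeed, the map $g\mapsto\big((g^{(l-1)}(T))_{l\le k},\,g^{(k)}|_{(0,T)}\big)$ from $H^k(\mathbb R)$ to $\mathbb C^k\times L^2(0,T)$ is bounded and has a bounded right inverse, uniformly in $T\le1$.

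Put $D=2\mu'\partial_x+\mu''$, which is skew-symmetric, and $V=\mu'^2$. For an integer $k\ge0$, the space $X^k$ consists of the $f\in H^k$ whose even derivatives of order less than $k$ vanish at $0$ and $1$. Leibniz' rule, (H) and duality show that the following maps are bounded:
$$\mu,V:X^k\to X^k\quad(-1\le k\le2p+2),\qquad D:X^{k+1}\to X^k\quad(-1\le k\le2p). \tag{4}$$

We use the smoothing lemma [BL, Lemma 1]. It states that $f\mapsto\int_0^te^{iA\tau}f(\tau)d\tau$ is bounded from $L^2((0,2);H^3\cap H^1_0)$ to $C([0,2];X^3)$.

**Lemma 5.** *There is $\rho_0\in(0,1]$ such that, for $\|u\|_0,\|\tilde u\|_0\le\rho_0$, we have $\|\psi\|_{C([0,T];X^r)}\lesssim1$ and*
$$\Phi(u)=\varphi_1+\Phi_1u+N(u),\qquad \Phi_1u=i\sum_jm_j\hat u(\omega_j)\varphi_j,\qquad N(u)=\sum_{l\ge2}\Phi_l(u),$$
*where $\Phi_l$ is homogeneous of degree $l$. Moreover,*
$$\|N(u)-N(\tilde u)\|_{X^r}\lesssim(\|u\|_0+\|\tilde u\|_0)\|u-\tilde u\|_0,\qquad\|N(u)-\Phi_2(u)\|_{X^r}\lesssim\|u\|_0^3, \tag{5}$$
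*and, for every $s\ge0$,*
$$\|\Phi_1u\|_{X^{r+2s}}\le C_s\|u\|_s,\qquad\|N(u)\|_{X^{r+2s}}\le C_s\|u\|_0\|u\|_s. \tag{6}$$

*Proof.* By (4), the map $f\mapsto A^p(\mu f)$ is bounded from $X^r$ to $H^3\cap H^1_0$. By the smoothing lemma, the operator $\Psi\mapsto i\int_0^tu(\tau)\mu_\tau\Psi(\tau)d\tau$ therefore has norm at most $C_0\|u\|_0$ on $C([0,2];X^r)$. Hence the multilinear maps
$$\Phi_l(u^1,\dots,u^l)=i^l\int_{t_1>\dots>t_l}u^1(t_1)\cdots u^l(t_l)\,\mu_{t_1}\cdots\mu_{t_l}\varphi_1\,dt_1\cdots dt_l$$
have norm at most $C_0^l$ from $L^2(0,2)^l$ to $X^r$. Take $\rho_0\le1/(2C_0)$. The Dyson series then gives every claim except (6) for $s>0$.

Fix an integer $k>s$ and $0<h<1/k$. Put
$$S_hu=u(\cdot-h),\qquad \Delta_h=S_h-1,\qquad L=A-\lambda_1 .$$
A change of variables gives
$$e^{iLh}\Phi_l(u^1,\dots,u^l)=\Phi_l(S_hu^1,\dots,S_hu^l).$$
By the discrete Leibniz rule, $(e^{iLh}-1)^k\Phi_l(u)$ is a sum of $l^k$ values of $\Phi_l$. In each of them, the arguments are translates of $\Delta_h^{k_1}u,\dots,\Delta_h^{k_l}u$, supported in $[0,2]$, with $\sum k_i=k$. By Plancherel and Hölder,
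$$\|\Delta_h^{k_i}u\|_0\le\|u\|_0^{1-k_i/k}\|\Delta_h^ku\|_0^{k_i/k}.$$
Thus
$$\|(e^{iLh}-1)^k\Phi_l(u)\|_{X^r}\le l^kC_0^l\|u\|_0^{l-1}\|\Delta_h^ku\|_0 .$$
Square this inequality, integrate against $h^{-1-2s}dh$, and use
$$1+\int_0^{1/k}|e^{i\omega h}-1|^{2k}h^{-1-2s}dh\asymp(1+|\omega|)^{2s}.$$
We get $\|\Phi_l(u)\|_{X^{r+2s}}\le C_sl^kC_0^l\|u\|_0^{l-1}\|u\|_s$. Summing over $l$ proves (6). ∎

## 3. Expansion along a lost direction

Fix $K\in\mathcal K$. Put $c_j=m_jm_{Kj}$ and $\Lambda_j=\omega_j(\omega_j-\omega_K)$. Then
$$Q_K(u):=\langle\Phi_2(u),\varphi_K\rangle=-\sum_jc_jP_j(u),$$
where
$$P_j(u)=\int_0^Tu(t)e^{i(\omega_K-\omega_j)t}\int_0^tu(\tau)e^{i\omega_j\tau}d\tau\,dt .$$

**Lemma 6.** *Let $1\le n\le\min(n_K,p+1)$, and put $E=\|u_n\|_{L^2(0,T)}$ and $B=\sum_{l=1}^n|u_l(T)|$. Then*
$$Q_K(u)=-iA_K^n\int_0^Tu_n^2e^{i\omega_Kt}dt-\sum_jc_j\Lambda_j^nP_j(u_n)+O\big(B(B+E)\big). \tag{7}$$
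*Consequently,*
$$|Q_K(u)+iA^n_KE^2|\lesssim TE^2+BE+B^2,\qquad|Q_K(u)|\lesssim\|u\|_{-n}^2. \tag{8}$$

*Proof.* If $g(0)=0$, two integrations by parts give
$$\begin{aligned}P_j(g')={}&i\Big(\omega_j-\frac{\omega_K}2\Big)\int_0^Tg^2e^{i\omega_Kt}dt+\Lambda_jP_j(g)\\&+\tfrac12g(T)^2e^{i\omega_KT}-i\omega_jg(T)e^{i(\omega_K-\omega_j)T}\int_0^Tge^{i\omega_jt}dt.\end{aligned} \tag{9}$$
Apply this successively with $g=u_1,\dots,u_n$. Further integrations by parts give
$$\Big|\int_0^Tu_le^{i\omega_jt}dt\Big|\lesssim j^{2(n-l)}(B+E).$$
The boundary terms of step $l$ carry the factor $\Lambda_j^{l-1}$, so they are $O(j^{4n}B(B+E))$. By (2), $\sum j^{4n}|c_j|<\infty$, because $n\le p+1$. Summing over $j$ and using $A^l_K=0$ for $l<n$ yields (7).

Finally, (8) follows from $|P_j(u_n)|\le TE^2$, from $|e^{i\omega_Kt}-1|\le\omega_KT$, and from (3). ∎

**Lemma 7.** *Let $p\ge1$ and $\|u\|_0\le\rho_0$. Then*
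$$\|N(u)\|_{X^{r-4}}\lesssim\|u\|_{-1}^2,\qquad\|N(u)\|_{X^{r-2}}\lesssim\|u\|_0\|u\|_{-1}, \tag{10}$$
*and*
$$\langle N(u),\varphi_K\rangle=Q_K(u)+iC_K\int_0^Tu_1^2u_2e^{i\omega_Kt}dt+O\big(\|u\|_{-1}^2\|u\|_{-2}\big). \tag{11}$$

*Proof.* Put $\alpha=\|u\|_{-1}\le1$ and $b=u_1(T)$. By (3) and Cauchy–Schwarz,
$$|b|\lesssim\|u\|_{-2}\le\alpha,\qquad\alpha^2\le\|u\|_0\|u\|_{-2}\le\|u\|_{-2}. \tag{12}$$

*Step 1: gauge transform.* The function $\Theta(t)=e^{iAt}e^{-iu_1(t)\mu}\psi(t)$ is bounded in $X^{2p+1}$, by Lemma 5 and (4). Since
$$e^{-iu_1\mu}Ae^{iu_1\mu}=A-iu_1D+u_1^2V,$$
it solves $\Theta=\varphi_1+\mathcal D\Theta+\mathcal V\Theta$, where
$$\mathcal D\Psi(t)=-\int_0^tu_1(\tau)D_\tau\Psi(\tau)\,d\tau,\qquad\mathcal V\Psi(t)=-i\int_0^tu_1(\tau)^2V_\tau\Psi(\tau)\,d\tau .$$
Set $\Theta_{-1}=0$, $\Theta_0=\varphi_1$ and $\Theta_l=\mathcal D\Theta_{l-1}+\mathcal V\Theta_{l-2}$. The remainders $Z_l=\Theta-\sum_{0\le k<l}\Theta_k$ satisfy the same recursion, with $Z_{-1}=Z_0=\Theta$. By (4) and induction, $\Theta_l$ and $Z_l$ are $O(\alpha^l)$ in $C([0,T];X^{2p+1-l})$ for $0\le l\le4$.

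Now $\Phi(u)=e^{ib\mu_T}\Theta(T)$. So, for $m\in\{2,4\}$,
$$\Phi(u)=\sum_{a+l<m}\frac{(ib\mu_T)^a}{a!}\Theta_l(T)+O(\alpha^m)\quad\text{in }X^{2p+1-m}.$$
The term of index $(a,l)$ is homogeneous of degree $a+l$ in $u$. By uniqueness of Taylor expansions, the terms of degree $k$ add up to $\Phi_k(u)$.

Taking $m=2$ gives the first bound in (10). Interpolating it with $\|N(u)\|_{X^r}\lesssim\|u\|_0^2$ gives the second. Taking $m=4$ and using (12) gives
$$\langle N(u),\varphi_K\rangle=Q_K(u)+\langle\Theta_3(T),\varphi_K\rangle+O(\alpha^2\|u\|_{-2}).$$

*Step 2: the cubic term.* Put
$$F(t)=\int_0^tu_1(\tau)D_\tau\varphi_1\,d\tau,\qquad G(t)=\int_t^Tu_1(\tau)D_\tau^*\varphi_K\,d\tau .$$
Since $\Theta_3=(\mathcal D^3+\mathcal V\mathcal D+\mathcal D\mathcal V)\varphi_1$, Fubini's theorem gives
$$\langle\Theta_3(T),\varphi_K\rangle=-\int_0^Tu_1\langle D_tF,G\rangle\,dt+i\int_0^Tu_1^2\big(\langle V_tF,\varphi_K\rangle+\langle V_t\varphi_1,G\rangle\big)dt .$$
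As $p\ge1$, the vectors $D\varphi_1$ and $D\varphi_K$ lie in $X^2$. So $D_t\varphi_1$ and $D_t^*\varphi_K$ are $C^1$ functions of $t$ with values in $L^2$. One integration by parts and (3) give, in $L^2(0,1)$,
$$F(t)=u_2(t)D_t\varphi_1+O(\|u\|_{-2}),\qquad G(t)=-u_2(t)D_t^*\varphi_K+O(\|u\|_{-2}).$$

We have
$$|\langle D_tF,G\rangle|\lesssim\|F\|_{X^0}\|G\|_{X^1}\lesssim(|u_2(t)|+\|u\|_{-2})\,\alpha,$$
so the first integral is $O(\alpha^2\|u\|_{-2})$. Up to the same error, the second term equals
$$i\int_0^Tu_1^2u_2e^{i\omega_Kt}\langle(VD-DV)\varphi_1,\varphi_K\rangle\,dt .$$
Since $VD-DV=-4\mu'^2\mu''$, this proves (11). ∎

## 4. Proof of Theorem 2 and optimality of the cost

Let $K\in\mathcal K$ with $2\le n:=n_K<\infty$. Then $K\ge2$ and $p\ge1$. For $0<\beta<1$, set
$$y_\beta=\sqrt{1-\beta^2}\,\varphi_1+i\operatorname{sgn}(A^n_K)\,\beta\,\varphi_K .$$
In every $X^\sigma$, the distance from $y_\beta$ to $\varphi_1$ is comparable to $\beta$. Suppose that $\Phi(u)=y_\beta$ and $\|u\|_0\le\rho_0$. With $E,B$ as in Lemma 6, put
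$$Y=\beta+E^2+B^2>0,\qquad\mathcal R=\|u\|_{-1}^2\|u\|_{-2}+|C_K|\int_0^Tu_1^2|u_2|\,dt .$$

**Step 1: $Y\lesssim\mathcal R$ for small $T$.** Fix $n$ distinct indices $j\notin\mathcal K\cup\{1\}$. For each of them, $\langle\Phi(u),\varphi_j\rangle=0$, so (10) gives $|\hat u(\omega_j)|\lesssim\|u\|_{-1}^2$. On the other hand,
$$\hat u(\omega_j)=e^{i\omega_jT}\sum_{l=1}^n(-i\omega_j)^{l-1}u_l(T)+O(\sqrt T\,E).$$
Inverting this Vandermonde system and using (12), we get $B^2\lesssim TE^2+\mathcal R$.

Taking imaginary parts in (11) and using (8) gives
$$\beta+|A^n_K|E^2\lesssim TE^2+BE+B^2+\mathcal R .$$
Young's inequality now yields a time $T_*>0$ such that
$$Y\lesssim\mathcal R\qquad\text{for }T\le T_*. \tag{13}$$
Fix such a $T$. The constants $C_T,c_T>0$ below do not depend on $u$ or $\beta$.

**Step 2: the $H^s$ scale.** Let $\eta=\|u\|_{H^s(0,T)}$. Then $\|u_n\|_{H^{n+s}(0,T)}+B\le C_T\eta$. For $k\in\{1,2\}$ and $\sigma\in\{0,\frac16\}$, interpolation gives
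$$\|u_k\|_{H^\sigma(0,T)}+B\le C_TY^{(1-\theta)/2}\eta^\theta,\qquad\theta=\frac{n-k+\sigma}{n+s}. \tag{14}$$
Take $\sigma=\frac16$. By the embedding $H^{1/6}\subset L^3$, Hölder's inequality, (3) and (13),
$$Y\le C_TY^{(3-\vartheta)/2}\eta^\vartheta,\qquad\vartheta=\frac{3n-\frac72}{n+s}. \tag{15}$$

- If $s=2n-\frac72$, then $\vartheta=1$, so $\eta\ge c_T$. Since $\beta$ can be arbitrarily small, $H^s$-STLC fails.
- If $C_K=0$, we may take $\sigma=0$ in (14). Then (15) holds with $\vartheta=(3n-4)/(n+s)$. For $s=2n-4$, we again get $\eta\ge c_T$.
- If $0\le s<2n-\frac72$, then $\vartheta>1$ in (15). Since $Y\ge\beta$,
$$\eta\ge c_T\,\beta^{(\vartheta-1)/(2\vartheta)}=c_T\,\beta^{(2n-7/2-s)/(6n-7)} .$$

The last bound, applied to a lost direction of minimal order, shows that $\kappa$ is optimal in Theorem 1 when that order is finite. When all orders are infinite, optimality of $\kappa=\frac12$ follows from $|\langle\Phi(u),\varphi_K\rangle|\lesssim\|u\|_0^2$.

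**Step 3: the space $W^{2n-4,\infty}$.** Let $\eta=\|u\|_{W^{2n-4,\infty}(0,T)}$. For $k=1,2$, put
$$\theta_k=\frac{n-k}{3n-4},\qquad q_k=\frac2{1-\theta_k}\ge2 .$$
The Gagliardo–Nirenberg inequality [N], applied to $u_n$ between $L^2$ and $W^{3n-4,\infty}$, gives
$$\|u_k\|_{L^{q_k}(0,T)}+B\le C_TY^{(1-\theta_k)/2}\eta^{\theta_k}.$$
We have $2\theta_1+\theta_2=1$ and $2/q_1+1/q_2=1$. Hence $\mathcal R\le C_TY\eta$, and (13) gives $\eta\ge c_T$. This proves Theorem 2. ∎

## 5. Correcting the linearly controllable components

In Sections 5–7 we assume $(\mathrm C_s)$, and constants may depend on $T$ and $s$. Every $n_K$ is then at least $2$, so $1\notin\mathcal K$. Define the real-linear projection
$$\Pi f=i\operatorname{Im}\langle f,\varphi_1\rangle\,\varphi_1+\sum_{j\ge2,\ j\notin\mathcal K}\langle f,\varphi_j\rangle\varphi_j .$$
It satisfies $\Pi\varphi_1=0$ and $\Pi\Phi_1=\Phi_1$.

The next lemma is a variant of the simultaneous estimates of [B1], proved with a time cutoff as in [EZ]. We use Haraux's version of Ingham's theorem [Ha]. It states that if the gaps of a strictly increasing real sequence $(\xi_k)_{k\in\mathbb Z}$ tend to infinity as $|k|\to\infty$, then $(e^{i\xi_kt})$ is a Riesz sequence in $L^2(I)$ for every bounded nonempty open interval $I$.

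**Lemma 8.** *Let $I\subset(0,T)$ be a nonempty open interval. There is a real-linear map $R$ from $X^r$ to real functions supported in a fixed compact subset of $I$, such that*
$$\Phi_1R=\Pi,\qquad\|Rf\|_\sigma\le C_\sigma\|f\|_{X^{r+2\sigma}}\quad\text{for all }\sigma\in\mathbb R .$$

*Proof.* Let $\Omega=\{\pm\omega_j:j\ge1\}$. Let $h^\sigma$ be the space of sequences on $\Omega$ with $\sum(1+|\omega|)^{2\sigma}|a_\omega|^2<\infty$. Choose $0\le\chi\in C_c^\infty(I)$ with $\int\chi=1$, and put
$$\mathcal Sa=\chi(t)\sum_{\omega\in\Omega} a_\omega e^{-i\omega t}.$$
Then $\widehat{\mathcal Sa}(\xi)=\sum a_\omega\hat\chi(\xi-\omega)$. The set $\Omega$ is separated and $\hat\chi$ decays rapidly. So Peetre's inequality and Cauchy–Schwarz show that $\mathcal S:h^\sigma\to H^\sigma(\mathbb R)$ is bounded for every $\sigma$.

Let $\Gamma$ be the matrix $(\hat\chi(\omega-\omega'))_{\omega,\omega'\in\Omega}$. Distinct points of $\Omega$ satisfy
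$$|\omega-\omega'|\gtrsim(1+|\omega|+|\omega'|)^{1/2}.$$
Hence $\Gamma-\mathrm{Id}$ maps every $h^\sigma$ boundedly into every $h^{\sigma'}$. Thus $\Gamma$ is Fredholm of index $0$ on each $h^\sigma$, and its kernel consists of rapidly decaying sequences. Since
$$\langle\Gamma a,a\rangle=\int\chi\Big|\sum a_\omega e^{-i\omega t}\Big|^2dt,$$
Haraux's theorem shows that the kernel is trivial. So $\Gamma$ is invertible on every $h^\sigma$, and the inverses agree.

Given $f$, set $a_{\omega_j}=\langle\Pi f,\varphi_j\rangle/(im_j)$ for $j\notin\mathcal K$, and $a_{\omega_j}=0$ for $j\in\mathcal K$. Set $a_{-\omega}=\overline{a_\omega}$, which is consistent because $a_0$ is real. By (2), $\|a\|_{h^\sigma}\lesssim\|f\|_{X^{r+2\sigma}}$. The function $Rf=\operatorname{Re}\mathcal S\Gamma^{-1}a$ satisfies $\widehat{Rf}(\omega_j)=a_{\omega_j}$, as required. ∎

**Lemma 9.** *Take $R$ with $I=(0,T)$. Let $u\in\widetilde H^s(0,T)$, $y\in X^{r+2s}$ and $d=\|y-\varphi_1\|_{X^{r+2s}}$. If $\|u\|_0+d$ is small enough, there is $v\in\widetilde H^s(0,T)$ with*
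$$v=R\big(y-\varphi_1-\Phi_1u-N(u+v)\big). \tag{16}$$
*It depends continuously on $u$ for the $L^2$ norms, and satisfies*
$$\Pi\Phi(u+v)=\Pi y,\qquad\|v\|_\sigma\lesssim\|u\|_\sigma+d\quad(\sigma=0,s).$$

*Proof.* Let $\mathcal F(v)$ be the right side of (16). By (5), (6) and Lemma 8, when $\|u\|_0+d$ is small, $\mathcal F$ is a uniform contraction of a fixed small closed ball of $L^2(0,T)$. On that ball,
$$\|\mathcal F(v)\|_\sigma\le C(\|u\|_\sigma+d)+\tfrac12\|v\|_\sigma\qquad(\sigma=0,s).$$
The Picard iterates starting from $0$ therefore satisfy the stated bounds, which pass to the limit by Fatou's lemma. Continuity in $u$ follows from the uniform contraction. Applying $\Phi_1$ to (16) gives $\Pi\Phi(u+v)=\Pi y$. ∎

## 6. Directions of infinite order

The frequencies $\omega_K$, $K\in\mathcal K$, are distinct and positive. Therefore
$$\text{the vectors }(e^{i\omega_Kt})_{K\in\mathcal K},\ t\in(0,T),\text{ span }\mathbb C^{\mathcal K}\text{ over }\mathbb R. \tag{17}$$
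Let $\mathcal K_\infty=\{K\in\mathcal K:n_K=\infty\}$.

**Lemma 10.** *There is a continuous map $z\mapsto f_z$, from $\mathbb C^{\mathcal K}$ to a finite-dimensional subspace of $C_c^\infty((0,T);\mathbb R)\cap\ker\Phi_1$, such that $Q_K(f_z)=z_K$ for all $K\in\mathcal K_\infty$.*

*Proof.* If $\mathcal K_\infty=\emptyset$, take $f_z=0$. Otherwise, write $Q=(Q_K)_{K\in\mathcal K_\infty}$ and fix an open interval $I\subset(0,T)$.

*Step 1: resonance with a high level.* For $h\in C_c^\infty(I;\mathbb C)$ and a large even integer $J$, put
$$g=J\big(h'e^{-i\omega_Jt}+\bar h'e^{i\omega_Jt}\big),\qquad u=g^{(p+1)}.$$
Let $K\in\mathcal K_\infty$. Formula (7), with $n=p+1$ and $B=0$, gives
$$Q_K(u)=-\sum_je_jP_j(g),\qquad e_j=c_j\Lambda_j^{p+1}.$$
By (2) and (H), $|e_j|\lesssim j^{-2}$, and $J^2e_J$ tends to a real number $\gamma_K\ne0$ along even $J$.

For $j\ne J$, integrating by parts in the inner integral gives $|P_j(g)|\lesssim J^2/|j^2-J^2|$. So the indices $j>J/2$, $j\ne J$, contribute $O(J^{-1}\log J)$.

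For $j\le J/2$, the same bound gives $|e_jP_j(g)|\lesssim j^{-2}$. The primitive of $g$ is uniformly $O(1/J)$, so (9) shows that $P_j(g)\to0$ for each fixed $j$. By dominated convergence, these indices contribute $o(1)$.

For $j=J$, we have $\int_0^tge^{i\omega_J\tau}d\tau=J\big(h(t)+O(J^{-2})\big)$. Hence $J^{-2}P_J(g)\to\int\bar h'h\,e^{i\omega_Kt}dt$. Altogether,
$$Q_K(u)\longrightarrow-\gamma_K\int\bar h'h\,e^{i\omega_Kt}dt. \tag{18}$$

*Step 2: cancelling the linear term.* We have $\widehat{h'}(0)=0$, and every nonzero frequency $\omega_j\pm\omega_J$ has size $\gtrsim j+J$. So $|\hat g(\omega_j)|\le C_m(j+J)^{-m}$ for all $m$. Thus $\Phi_1u=O(J^{-m})$ in $X^\sigma$, for all $m$ and $\sigma$.

With $R$ associated with $I$, the control $u-R\Phi_1u$ lies in $C_c^\infty(I)\cap\ker\Phi_1$. It has the same limit (18), because $Q_K$ is a bounded quadratic form on $L^2$ and $\|u\|_0$ grows only polynomially in $J$.

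*Step 3: both signs.* Take $h=|\xi|^{-1/2}\chi e^{-i\xi t}$, with $\chi$ real. The limit in (18) becomes
$$-i\gamma_K\,\frac{\xi-\omega_K/2}{|\xi|}\int\chi^2e^{i\omega_Kt}dt .$$
Let $\xi\to\pm\infty$, and then let $\chi^2$ tend to a Dirac mass. It follows that the closure of $Q(C_c^\infty(I)\cap\ker\Phi_1)$ contains the vectors
$$\pm e(t),\qquad e(t):=(i\gamma_Ke^{i\omega_Kt})_{K\in\mathcal K_\infty},\qquad t\in\bar I .$$

*Step 4: superposition.* Suppose that $f\in\ker\Phi_1$ is supported to the left of the support of $\tilde f$. Then $Q(f+\tilde f)=Q(f)+Q(\tilde f)$, because each cross term contains the factor $m_j\hat f(\omega_j)=0$.

By (17), choose times $t_l\in(0,T)$ such that the $e(t_l)$ form a real basis of $\mathbb C^{\mathcal K_\infty}$. By Step 3, choose smooth $f_l^\pm\in\ker\Phi_1$, compactly supported in pairwise disjoint intervals, with $Q(f_l^\pm)$ close to $\pm e(t_l)$. Then the $Q(f_l^+)$ form a basis, in which $-\sum_lQ(f_l^-)$ has positive coordinates. For a large constant $C$, we can therefore write
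$$z|_{\mathcal K_\infty}-C|z|\sum_lQ(f_l^-)=\sum_la_l(z)Q(f_l^+)$$
with continuous functions $a_l\ge0$. Take
$$f_z=\sum_l\Big(\sqrt{a_l(z)}\,f_l^++\sqrt{C|z|}\,f_l^-\Big).\qquad∎$$

## 7. Proof of Theorem 1

Put $y=e^{iAT}\psi_f$, so that $d=\|y-\varphi_1\|_{X^{r+2s}}$. We may assume $d>0$, and we set $\delta=\sqrt{2d}$. Let $\mathbb B$ be the closed Euclidean unit ball of $\mathbb C^{\mathcal K}$.

**Reduction.** It suffices to construct, for small $d$, a continuous map $z\mapsto w_z$ from $\mathbb B$ to $L^2(0,T)$ such that
$$\|w_z\|_s\le Cd^\kappa,\qquad\Pi\Phi(w_z)=\Pi y,\qquad\big|(\langle\Phi(w_z),\varphi_K\rangle)_{K\in\mathcal K}-\delta^2z\big|\le\tfrac12\delta^2. \tag{19}$$
Indeed, $|(\langle y,\varphi_K\rangle)_{K\in\mathcal K}|\le d=\delta^2/2$. So the continuous map
$$z\mapsto z-\delta^{-2}\big(\langle\Phi(w_z)-y,\varphi_K\rangle\big)_{K\in\mathcal K}$$
sends $\mathbb B$ into itself, and has a fixed point by Brouwer's theorem. At this point, the unit vectors $\Phi(w_z)$ and $y$ can differ only in the real part of their first coefficient. Both real parts are close to $1$, so $\Phi(w_z)=y$.

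**The case $n=\infty$.** Apply Lemma 9 to $u=\delta f_z$, and put $w_z=u+v$. Then $\|w_z\|_s\lesssim\delta$. Since $\Phi_1u=0$, equation (16) gives $\|v\|_0\lesssim\delta^2$. By (5) and Lemma 10,
$$\langle\Phi(w_z),\varphi_K\rangle=\delta^2z_K+O(\delta^3).$$
This proves (19).

**The case $n<\infty$.** Here $2\le n\le p+1$ and $s<2n-\frac72$.

*Step 1: the controls.* Fix a real function $\phi\in C_c^\infty(0,1)$ with
$$\int(\phi^{(n-1)})^2\phi^{(n-2)}\,dt=1 .$$
To see that one exists, let $H$ be a real trigonometric polynomial with $H^{(n-2)}=\cos t+\cos2t$. For $\phi=k^{2-n}\chi(t)H(kt)$, the integral equals $k^2\big(\frac34\int\chi^3+o(1)\big)$ as $k\to\infty$. It remains to normalize.

By (17), fix distinct times $t_1,\dots,t_{2|\mathcal K|}\in(0,T)$ such that the vectors $(e^{i\omega_Kt_l})_{K\in\mathcal K}$ form a real basis. Define continuous real functions $b_l(z)$ by
$$\sum_lb_l(z)^3e^{i\omega_Kt_l}=\begin{cases}\dfrac{z_K-Q_K(f_z)}{iC_K}&\text{if }n_K<\infty,\\[2mm]0&\text{if }n_K=\infty.\end{cases}$$
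By Lemma 10, for every $K\in\mathcal K$,
$$Q_K(f_z)+iC_K\sum_lb_l(z)^3e^{i\omega_Kt_l}=z_K. \tag{20}$$

Let $M\ge1$ be a constant to be fixed later. Define $\varepsilon,\rho,\zeta$ by
$$M^3\varepsilon^{6n-7}=\delta^2,\qquad\rho=M\varepsilon^{2n-7/2},\qquad\zeta=\rho+\varepsilon^{1/4}.$$
Then
$$\delta^2=\rho^3\varepsilon^{7/2},\qquad\rho\varepsilon^n=M^{-1/2}\delta. \tag{21}$$
For fixed $M$, the numbers $\varepsilon,\rho,\zeta$ tend to $0$ with $d$. Below we assume that $\zeta$ is small. The implicit constants are independent of $M$, $y$ and $z\in\mathbb B$.

Put
$$U(t)=\rho\,\varepsilon^{-1/2}\sum_lb_l(z)\,\phi^{(n)}\Big(\frac{t-t_l}\varepsilon\Big).$$
The summands have disjoint supports in $(0,T)$. By scaling,
$$\|U\|_\sigma\lesssim\rho\varepsilon^{-\sigma}\quad(\sigma=s,0,-1,\dots,-n),\qquad\|U_2\|_{L^\infty}\lesssim\rho\varepsilon^{3/2}, \tag{22}$$
and
$$\int_0^TU_1^2U_2e^{i\omega_Kt}dt=\delta^2\Big(\sum_lb_l(z)^3e^{i\omega_Kt_l}+O(\varepsilon)\Big). \tag{23}$$
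The sparsity of the spectrum makes the linear response smaller than (22) suggests. For $1\le k\le n$,
$$\|\Phi_1U\|_{X^{r-2k}}^2\lesssim\sum_j|\widehat{U_k}(\omega_j)|^2\lesssim\rho^2\varepsilon^{2k+1}\sum_j(1+\varepsilon\omega_j)^{-2}\lesssim\rho^2\varepsilon^{2k+1/2}. \tag{24}$$

Apply Lemma 9 to $u=\delta f_z+U$, and put $w=w_z=u+v$. This control depends continuously on $z$, and $\Pi\Phi(w)=\Pi y$. Moreover, $\|w\|_0\lesssim\rho$ and
$$\|w\|_s\lesssim\rho\varepsilon^{-s}=M\varepsilon^{2n-7/2-s}=M\,(2d/M^3)^\kappa .$$
It remains to prove the last inequality in (19).

*Step 2: weak norms of the correction.* Recall that $\Phi_1f_z=0$. By (21), $\delta\le\rho\varepsilon^{7/4}$ and $d\le\rho^2\varepsilon^2$. From (16), Lemma 8, (10), (22) and (24),
$$\|v\|_{-1}\lesssim d+\rho\varepsilon^{5/4}+\rho\|w\|_{-1},\qquad\|w\|_{-1}\lesssim\rho\varepsilon+\|v\|_{-1}.$$
Since $\rho$ is small, we obtain
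$$\|v\|_{-1}\lesssim\zeta\rho\varepsilon,\qquad\|w\|_{-1}\lesssim\rho\varepsilon. \tag{25}$$
The same argument, now with the first bound in (10), gives
$$\|v\|_{-k}\lesssim\rho\varepsilon^k+\rho^2\varepsilon^2\qquad(2\le k\le n). \tag{26}$$

*Step 3: the lost components.* For $K\in\mathcal K$, we have $\langle\Phi(w),\varphi_K\rangle=\langle N(w),\varphi_K\rangle$. We estimate the three terms of (11).

**Remainder.** By (22) and (26), $\|w\|_{-2}\lesssim\delta+\rho\varepsilon^2\lesssim\rho\varepsilon^{7/4}$. With (25), this gives
$$\|w\|_{-1}^2\|w\|_{-2}\lesssim\varepsilon^{1/4}\delta^2 .$$

**Quadratic term.** By (21), (22) and (26),
$$\|w-\delta f_z\|_{-n}\lesssim\rho\varepsilon^n+\rho^2\varepsilon^2\le(M^{-1/2}+\zeta)\delta .$$
Since $n\le n_K$, the second bound in (8) and polarization give
$$Q_K(w)=\delta^2\big(Q_K(f_z)+O(M^{-1/2}+\zeta)\big).$$

**Cubic term.** On $(0,T)$, we have $\|v_2\|_{L^\infty}^2\le2\|v_1\|_{L^2}\|v_2\|_{L^2}$. So (3), (25) and (26) give
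$$\|w_1-U_1\|_{L^2(0,T)}\lesssim\zeta\rho\varepsilon,\qquad\|w_2-U_2\|_{L^\infty(0,T)}\lesssim\zeta^{1/2}\rho\varepsilon^{3/2}.$$
Together with (21) and (22), this yields
$$\int_0^T|w_1^2w_2-U_1^2U_2|\,dt\lesssim\zeta^{1/2}\delta^2 .$$

Combining these three estimates with (23) and (20), we find
$$\langle\Phi(w_z),\varphi_K\rangle=\delta^2\big(z_K+O(M^{-1/2}+\zeta^{1/2})\big)\qquad(K\in\mathcal K).$$
Fix $M$ large, and then take $d_0$ small. This proves (19). The optimality of $\kappa$ was shown in Section 4. ∎

## 8. Proof of Proposition 4

Let $\mathcal M$ be the Banach space of real $\mu\in H^r$ that satisfy the vanishing conditions in (H). The components of
$$F=(F_0,\dots,F_{p+2})=(m_K,\ A^1_K,\ C_K,\ A^2_K,\dots,A^{p+1}_K)$$
are continuous homogeneous polynomials on $\mathcal M$. We prescribe their values, with $F_0=0$.

For $\mu\in C_c^\infty(0,1)$,
$$A^l_K=\langle\pi_l(A)(\mu\varphi_1),\mu\varphi_K\rangle,\qquad C_K=\tfrac43\int\mu'^3(\varphi_1\varphi_K)'\,dx,$$
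where $\pi_l$ is a monic polynomial of degree $2l-1$. Since $\pi_l(A)$ is a differential operator, $F(\mu+\nu)=F(\mu)+F(\nu)$ whenever $\mu\in C_c^\infty(0,1)$ and $\nu\in\mathcal M$ have disjoint supports.

**Concentrated profiles.** As in [B3, Appendix], we use functions
$$\mu_\varepsilon=\varepsilon^ag\big((x-x_0)/\varepsilon\big),\qquad g\in C_c^\infty(\mathbb R).$$
As $\varepsilon\to0$,
$$m_K=\varepsilon^{a+1}\Big((\varphi_1\varphi_K)(x_0)\int g+o(1)\Big),\qquad C_K=\varepsilon^{3a-2}\Big(\tfrac43(\varphi_1\varphi_K)'(x_0)\int g'^3+o(1)\Big),$$
$$A^l_K=\varepsilon^{2a-4l+3}\Big((\varphi_1\varphi_K)(x_0)\int(g^{(2l-1)})^2+o(1)\Big).$$
The critical values of $a$ for $F_0,F_1,F_2,F_3,\dots$ form the increasing sequence $-1,\frac12,\frac23,\frac52,\frac92,\dots$. Also, $\varphi_1\varphi_K$ changes sign. So for each $i$ there are profiles $\mu^\pm_\varepsilon$ with
$$F_i(\mu_\varepsilon^\pm)\to\pm1,\qquad F_k(\mu_\varepsilon^\pm)\to0\quad(k<i).$$
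Their centres can be chosen distinct and outside any given closed set of sufficiently small measure.

**Prescribing $F$.** We show by induction on $i$ that $(F_0,\dots,F_i)$, restricted to some finite-dimensional space $W\subset C_c^\infty(0,1)$, takes the prescribed value at a point where it is a submersion. We also require the elements of $W$ to be supported in a common compact set of arbitrarily small measure. Start from $W=\{0\}$ for $i=-1$.

Given $W$ for $i-1$, choose $\mu^\pm_\varepsilon$ supported away from this compact set. On $W\times\mathbb R^2$, the maps
$$(\nu,t_+,t_-)\mapsto(F_0,\dots,F_i)(\nu+t_+\mu_\varepsilon^++t_-\mu_\varepsilon^-)$$
converge locally in $C^1$ to
$$\big(F_0(\nu),\dots,F_{i-1}(\nu),\ F_i(\nu)+t_+^e-t_-^e\big),\qquad e=\deg F_i .$$
The limit takes the prescribed value at a point with $t_\pm>0$ where it is a submersion. By the implicit function theorem, the same holds for small $\varepsilon$. This completes the induction.

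**The remaining conditions.** We have obtained $\mu_0\in C_c^\infty(0,1)$ at which $F$ has the prescribed value and is a submersion. Near $\mu_0$, the level set of $F$ in $\mathcal M$ is analytically parametrized by a ball of $\ker dF(\mu_0)$.

This kernel contains every $\nu\in\mathcal M$ that is supported away from $\operatorname{supp}\mu_0$ and satisfies $m_K(\nu)=0$. None of the countably many linear forms
$$m_j\quad(j\ne K),\qquad \mu\mapsto\mu^{(2p+1)}(0)\pm\mu^{(2p+1)}(1)$$
vanishes on all such $\nu$. Each therefore induces a nonconstant analytic function on the ball, whose zero set is nowhere dense. By Baire's theorem, some point of the level set avoids all these zero sets. This point satisfies (H) and has $\mathcal K=\{K\}$. ∎
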